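\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\xhdr}[1]{\subsubsection*{#1}}
\newcommand{\poa}{\mathrm{PoA}}
\newcommand{\din}{\mathrm{in}}
\newcommand{\dout}{\mathrm{out}}

\title{How Bad is Listening to People Who Don't Listen Back?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When people form opinions by weighing their own beliefs against the views of their neighbors, the outcome need not minimize their total disagreement. Bindel, Kleinberg and Oren showed that the price of anarchy of this process is at most $9/8$ if all influence is mutual, and that it is unbounded on general directed networks.

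We determine what happens in between. Let $\delta$ bound the total unreturned attention that any one person receives, with no restriction on the mutual links. For every $\delta$ we find the exact worst-case price of anarchy. It equals $9/8$ at $\delta=0$, and it is finite precisely when $\delta<4$. On $n$ nodes it grows as $\Theta(\log^2 n)$ at $\delta=4$, and as an explicit power of $n$ for each $\delta>4$. We also find the exact value for Eulerian networks, and the exact threshold when the quadratic penalty is replaced by any power $\alpha>1$.
\end{abstract}

\section{Introduction}

\xhdr{Opinion Formation as a Game}
A standard account of opinions in a social network, going back to DeGroot \cite{degroot}, has each person repeatedly average the views she hears. Friedkin and Johnsen \cite{fj} gave each person $i$ a fixed \emph{internal opinion} $s_i$ that enters every average, so that disagreement can persist. Bindel, Kleinberg and Oren \cite{bko} interpreted this process as best-response dynamics in a game. Player $i$ expresses an opinion $z_i\in\mathbb R$ and pays
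\[
c_i(z)=(z_i-s_i)^2+\sum_j w_{i,j}(z_i-z_j)^2 ,
\]
where the weight $w_{i,j}\ge0$ on the edge $(i,j)$ is the attention that $i$ gives to $j$. The game has a unique Nash equilibrium $x$. With $c=\sum_i c_i$ denoting the social cost, the \emph{price of anarchy} $\poa(G)$ of a graph $G$ is the least $\rho$ such that $c(x)\le\rho\,c(z)$ for all $s$ and $z$.

The main theorem of \cite{bko} is that $\poa(G)\le 9/8$ for undirected graphs, where $w_{i,j}=w_{j,i}$. A three-node path with internal opinions $0,\frac12,1$ attains the bound: its equilibrium costs $3/8$ and its optimum costs $1/3$. Bhawalkar, Gollapudi and Munagala \cite{bgm} extended the theorem to convex penalties, using the local smoothness method of Roughgarden and Schoppmann \cite{rs}. In particular, they found the tight bound $\zeta(\alpha)$ for the penalty $|\cdot|^\alpha$. Banihashem et al.\ \cite{ban} extended these results further to vector opinions and matrix weights. All of these bounds require influence to be exactly symmetric.

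\xhdr{One-Way Influence and its Cost}
Some restriction on asymmetry is necessary, since a star of followers around an inattentive leader has price of anarchy $\Omega(n)$. Even bounded degrees are not enough: trees of in-degree $2^k$ give $\Omega(\log n)$ for $k=2$ and $\Omega(n^{1-2/k})$ for $k>2$ \cite{bko}. On the positive side, \cite{bko} proves a bound of $\Delta+1$ for unweighted Eulerian graphs of maximum degree $\Delta$. The closest work to ours is by Chen, Chen and Lu \cite{ccl}. They prove that $\poa(G)\le 1+1/\epsilon$ whenever
\begin{equation}\label{eq:ccl}
(1+\epsilon)\sum_i w_{i,j}\le 1+\sum_i w_{j,i}\qquad\text{for every node } j .
\end{equation}

These bounds do not recover $9/8$ on undirected graphs, where they grow with the degree. Moreover, an unweighted graph can satisfy \eqref{eq:ccl} with $\epsilon>0$ only if it is Eulerian. So if we add a single one-way edge to an unweighted undirected graph, none of the bounds above applies. How much one-way influence can a network tolerate?

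To make the question precise, we split each weight into a \emph{mutual} part and a \emph{one-way} part,
\[
m_{i,j}=\min(w_{i,j},w_{j,i}),\qquad b_{i,j}=w_{i,j}-m_{i,j},
\]
and we set $\delta(G)=\max_j\sum_i b_{i,j}$. In an unweighted graph, $\delta(G)$ is the largest number of followers that any one person does not follow back. The undirected graphs are those with $\delta(G)=0$. A bound on $\delta(G)$ does not limit the mutual weights, or the number of people that anyone listens to.

\xhdr{Our Results: Below the Threshold}
Our main result is that the supremum of $\poa(G)$ over all graphs with $\delta(G)\le\delta$ is exactly
\begin{equation}\label{eq:F}
F(\delta)=
\begin{cases}
\dfrac{(3-2\sqrt\delta)^2}{4(1-\sqrt\delta)(2-\sqrt\delta)} & \text{if } 0\le\delta\le 4/9,\\[3mm]
\left(\dfrac{4+\delta}{4-\delta}\right)^{2} & \text{if } 4/9\le\delta<4,\\[3mm]
\infty & \text{if } \delta\ge4 .
\end{cases}
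\end{equation}
The theorem of \cite{bko} is the endpoint $F(0)=9/8$. For integer $\delta$ the supremum is the same over unweighted graphs, so we obtain the following tight bounds.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Unreturned followers per person, at most & $0$ & $1$ & $2$ & $3$ & $4$\\ \hline
Worst-case price of anarchy & $9/8$ & $25/9$ & $9$ & $49$ & $\infty$\\ \hline
\end{tabular}
\end{center}

The upper bound is a local smoothness argument in the tradition of \cite{rs,bgm}, and as in \cite{ccl} we charge the error on a directed edge to its endpoints. The new ingredient is a two-parameter sum-of-squares identity that handles mutual and one-way edges together. It contains both the $9/8$ bound and the theorem of \cite{ccl} as special cases, and its equality conditions lead us to the worst-case graphs.

The bound $F(\delta)$ also holds with node weights and matrix weights. For the penalty $\|\cdot\|^\alpha$, the threshold $4$ is replaced by
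\[
\tau(\alpha)=\frac{\alpha^\alpha}{(\alpha-1)^{\alpha-1}},
\]
and below this threshold we prove a bound that equals $\zeta(\alpha)$ at $\delta=0$.

\xhdr{Our Results: At and Beyond the Threshold}
For each fixed $\delta\ge 4$ we determine the worst case on $n$ nodes up to a constant factor. It is $\Theta(\log^2n)$ for $\delta=4$. For $\delta>4$ it is $\Theta(n^{1-2/\alpha})$, where $\alpha>2$ solves $\tau(\alpha)=\delta$. The examples of \cite{bko} are therefore not extremal. At $\delta=8$, for instance, they give $n^{1/3}$, while the true exponent is about $0.42$.

\xhdr{Our Results: Eulerian Graphs}
Finally, for weighted Eulerian graphs we show that the exact worst case is $1+\delta+\frac1{8(1+2\delta)}$. This again equals $9/8$ at $\delta=0$, and it depends only on the one-way part of the degrees. We also answer two questions posed in the arXiv version of \cite{bko}: an Eulerian graph can have price of anarchy above $2$, and the bound $\Delta+1$ is tight for every $\Delta$.

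\section{Below the Threshold}\label{sec:below}

We write $\din_j=\sum_i b_{i,j}$ and $\dout_i=\sum_j b_{i,j}$ for the one-way degrees. Let $L$ be the Laplacian, given by $(Lz)_i=\sum_j w_{i,j}(z_i-z_j)$. The Nash equilibrium is the solution of $(L+I)x=s$.

A short calculation shows where the number $4$ comes from. For every vector $z$,
\begin{equation}\label{eq:form}
z^T(L+I)z=\|z\|^2+\sum_{i<j}m_{i,j}(z_i-z_j)^2+\sum_{i,j}b_{i,j}\,z_i(z_i-z_j).
\end{equation}
Since $z_i(z_i-z_j)\ge -z_j^2/4$, a graph with $\delta(G)\le\delta$ satisfies
\begin{equation}\label{eq:coercive}
z^T(L+I)z\ \ge\ (1-\delta/4)\|z\|^2+\sum_{i<j}m_{i,j}(z_i-z_j)^2 .
\end{equation}
Thus for $\delta<4$ the network can amplify the internal opinions by only a bounded factor. The main theorem gives the exact effect on the social cost.

\begin{theorem}\label{thm:main}
For every $\delta\ge0$, the supremum of $\poa(G)$ over all weighted directed graphs with $\delta(G)\le\delta$ equals $F(\delta)$.
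\end{theorem}

As $F(\delta)\to\infty$ when $\delta\to4$, it suffices to treat $\delta<4$. We first express the gap between the equilibrium and any other opinion vector through a sum of squares. We then choose parameters that make the remaining terms nonnegative. Last, we build graphs on which nearly all the terms vanish.

It will help to allow \emph{node weights} $M_i>0$, so that the first term of $c_i$ becomes $M_i(z_i-s_i)^2$. The basic model has $M_i=1$. With node weights we define $\delta(G)=\max_j \din_j/M_j$, and the equilibrium equations are
\begin{equation}\label{eq:nash}
M_i(x_i-s_i)+\sum_j w_{i,j}(x_i-x_j)=0\qquad\text{for all } i.
\end{equation}

Fix parameters $\nu\ge0$ and $0\le\lambda<1+2\nu$, not both zero, and put
\[
\mu=1+\nu,\qquad \kappa=1+2\nu-\lambda,\qquad \rho=\mu^2/\kappa>1 .
\]
Define the linear form $\ell(p;a,a')=(\rho-1)p-(\rho-\mu)a+\rho a'$ and the quadratic form
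\[
D(u)=\lambda\sum_i(M_i+\dout_i)u_i^2-\sum_{i,j}b_{i,j}\,(u_j^2+2\nu u_iu_j).
\]

\begin{lemma}\label{lem:identity}
Let $x$ be the equilibrium and let $z$ be any vector. With $u=x-z$ and $v_{i,j}=(u_i-u_j)/2$,
\begin{equation}\label{eq:identity}
(\rho-1)\bigl(\rho\,c(z)-c(x)\bigr)=S+\rho D(u)+2\rho(4\nu-\kappa)\sum_{i<j}m_{i,j}v_{i,j}^2 ,
\end{equation}
where
\[
S=\sum_i M_i\,\ell(x_i-s_i;u_i,0)^2+\sum_{i,j}b_{i,j}\,\ell(x_i-x_j;u_i,u_j)^2
+2\sum_{i<j}m_{i,j}\,\ell(x_i-x_j;v_{i,j},-v_{i,j})^2 .
\]
In particular, if $D$ is positive semidefinite, and either $\kappa\le4\nu$ or $m=0$, then $\poa(G)\le\rho$.
\end{lemma}

\begin{proof}
Let $T(p;a,a')=\rho(p-a+a')^2-p^2+2\mu ap$, and consider
\[
\sum_i M_iT(x_i-s_i;u_i,0)+\sum_{i,j}b_{i,j}T(x_i-x_j;u_i,u_j)+2\sum_{i<j}m_{i,j}T(x_i-x_j;v_{i,j},-v_{i,j}).
\]
The first two terms of $T$ contribute $\rho\,c(z)-c(x)$ to this sum. The third contributes
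\[
2\mu\sum_i u_i\Bigl(M_i(x_i-s_i)+\sum_jw_{i,j}(x_i-x_j)\Bigr),
\]
which is zero by \eqref{eq:nash}. Next, comparing coefficients and using $\rho\kappa=\mu^2$ gives
\begin{equation}\label{eq:scalar}
(\rho-1)\,T(p;a,a')=\ell(p;a,a')^2+\rho\,(\lambda a^2-2\nu aa'-a'^2).
\end{equation}
When $a'=-a$, the last parenthesis equals $(4\nu-\kappa)a^2$. Substituting \eqref{eq:scalar} into the sum yields \eqref{eq:identity}.
\end{proof}

The lemma holds for any splitting $w=m+b$ into nonnegative parts with $m$ symmetric. Taking $b=0$, $\nu=1/2$ and $\lambda=0$ gives the bound $9/8$ of \cite{bko}. Taking $m=0$, $\nu=0$ and $\lambda=1/(1+\epsilon)$ gives the theorem of \cite{ccl}. For Theorem~\ref{thm:main} we use the following values, where $t=\sqrt\delta$.
\begin{equation}\label{eq:params}
\begin{array}{llll}
0\le\delta\le\frac49:\quad & \nu=\dfrac{1-t}{2-t},\quad & \lambda=\dfrac{t}{2-t},\quad & \kappa=4\nu;\\[4mm]
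\frac49\le\delta<4: & \nu=\dfrac{2\delta}{4-\delta}, & \lambda=2\nu, & \kappa=1.
\end{array}
\end{equation}
In both rows, substitution shows that
\begin{equation}\label{eq:facts}
\rho=F(\delta),\qquad \kappa\le4\nu,\qquad \delta(\lambda+\nu^2)=\lambda^2 .
\end{equation}
In the second row, the inequality $\kappa\le4\nu$ is equivalent to $\delta\ge4/9$, which explains the change of formula in \eqref{eq:F}.

\begin{lemma}\label{lem:upper}
If $\delta(G)\le\delta<4$, then $\poa(G)\le F(\delta)$.
\end{lemma}

\begin{proof}
If $\delta=0$, then $b=0$ and $D=0$. Otherwise $\lambda>0$, and $2\nu u_iu_j\le\lambda u_i^2+(\nu^2/\lambda)u_j^2$ gives
\[
D(u)\ \ge\ \sum_j\Bigl(\lambda M_j-\bigl(1+\tfrac{\nu^2}{\lambda}\bigr)\din_j\Bigr)u_j^2
\ \ge\ \Bigl(\lambda-\delta\bigl(1+\tfrac{\nu^2}{\lambda}\bigr)\Bigr)\sum_jM_ju_j^2=0
\]
by \eqref{eq:facts}. In either case Lemma~\ref{lem:identity} applies.
\end{proof}

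For the lower bound it is easier to choose the equilibrium first. Any vector $x$ is the equilibrium for exactly one $s$, which we can read off from \eqref{eq:nash}. The next lemma shows that we may also use node weights freely.

\begin{lemma}\label{lem:copies}
Let $H$ be a graph with node weights, let $x$ be its equilibrium for some $s$, and let $c(z)>0$. There are graphs $G_N$ with unit node weights such that $\delta(G_N)\le\delta(H)$ and $\liminf_N\poa(G_N)\ge c(x)/c(z)$. If $H$ is Eulerian, then so is each $G_N$.
\end{lemma}

\begin{proof}
Replace node $i$ by $n_i=\lceil NM_i\rceil$ copies. Join each copy of $i$ to each copy of $j$ by an edge of weight $Nw_{i,j}/(n_in_j)$. The total and one-way degrees of a copy of $j$ are those of $j$ multiplied by $N/n_j\le1/M_j$. This proves the claims about $\delta(G_N)$ and the Eulerian property.

On vectors that are constant on the copies of each node, the equilibrium equations of $G_N$ are those of $H$ with node weights $n_i/N$, and the social cost is $N$ times the cost in that game. Choose the internal opinions so that $x$ is the equilibrium. As $N\to\infty$ we have $n_i/N\to M_i$, so these internal opinions tend to $s$ and the ratio of the two costs tends to $c(x)/c(z)$.
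\end{proof}

\begin{lemma}\label{lem:lower}
For $0\le\delta<4$ there are graphs with unit node weights and $\delta(G)\le\delta$ whose price of anarchy approaches $F(\delta)$.
\end{lemma}

\begin{proof}
The three-node path handles $\delta=0$, so let $\delta>0$. With the parameters \eqref{eq:params}, put $r=\nu/\lambda$ and
\begin{equation}\label{eq:gamma}
\gamma=\frac{\mu(1+\delta r^2)-\rho(1+\delta r^2-\delta r)}{\rho-\mu/2}.
\end{equation}
The denominator is positive because $\kappa<2\mu$. The numerator has the same sign as
\[
\kappa(1+\delta r^2)-\mu(1+\delta r^2-\delta r).
\]
In the first row of \eqref{eq:params} we have $r=(1-t)/t$, and this expression equals $(2-3t)/(2-t)\ge0$. In the second row we have $r=1/2$, and it equals $0$. So in both cases $\gamma\ge0$ and $\gamma(4\nu-\kappa)=0$.

Take nodes $0,1,\dots,K$ with weights $M_k=r^{-2k}$, and one-way edges $(k,k-1)$ of weight $\delta M_{k-1}$. Attach each node $k$ to its own \emph{anchor} $k'$ by a mutual edge of weight $\gamma M_k$. The anchors have a large node weight $\Lambda$, so they behave like the fixed-opinion nodes of \cite{bko}. This graph has $\delta(H)=\delta$.

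Let $u_k=r^k$ and $u_{k'}=0$. Define $x$ by $x_0=0$ and
\begin{align}
(\rho-1)(x_k-x_{k-1})&=(\rho-\mu)u_k-\rho u_{k-1},\label{eq:path}\\
(\rho-1)(x_k-x_{k'})&=(\rho-\mu/2)u_k .\label{eq:anchor}
\end{align}
Choose $s$ so that $x$ is the equilibrium, and let $z=x-u$. We now evaluate the right side of \eqref{eq:identity}.

Equations \eqref{eq:path} and \eqref{eq:anchor} say that every edge term of $S$ vanishes. For $k\ge1$, equations \eqref{eq:nash} and \eqref{eq:gamma} give
\[
(\rho-1)(x_k-s_k)=-\delta r^2\Bigl(\rho-\mu-\frac\rho r\Bigr)u_k-\gamma(\rho-\mu/2)u_k=(\rho-\mu)u_k ,
\]
so the term of node $k$ vanishes too. The term of node $0$ does not depend on $K$ or $\Lambda$. The term of the anchor $k'$ is $(\rho-1)^2\gamma^2M_k^2(x_k-x_{k'})^2/\Lambda$, and we take $\Lambda$ so large that these terms total at most $1$. Thus $S=O(1)$ as $K\to\infty$.

By the last equation in \eqref{eq:facts},
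\[
D(u)=\lambda+K\bigl(\lambda(1+\delta r^2)-\delta(1+2\nu r)\bigr)=\lambda .
\]
The final term of \eqref{eq:identity} is zero because $\gamma(4\nu-\kappa)=0$. Hence $|\rho\,c(z)-c(x)|=O(1)$. On the other hand, $u_k^2\le2(x_k-s_k)^2+2(z_k-s_k)^2$, so
\[
c(x)+c(z)\ \ge\ \tfrac12\sum_kM_ku_k^2=\tfrac12(K+1).
\]
It follows that $c(z)\to\infty$ and $c(x)/c(z)\to\rho=F(\delta)$. Lemma~\ref{lem:copies} removes the node weights.
\end{proof}

Lemmas \ref{lem:upper} and \ref{lem:lower} together prove Theorem~\ref{thm:main}. For integer $\delta$ we can dispense with the edge weights as well.

\begin{corollary}\label{cor:unweighted}
For $\delta=0,1,2,3$, the supremum of $\poa(G)$ over unweighted graphs with $\delta(G)\le\delta$ is $9/8$, $25/9$, $9$ and $49$, respectively.
\end{corollary}

\begin{proof}
Only the lower bounds for $\delta\in\{1,2,3\}$ need proof. Here the construction of Lemma~\ref{lem:lower} has $\gamma=0$ and $M_k=4^k$, and we discard the anchors. Fix $K$, and replace node $k$ by a clique $V_k$ of $4^kN$ nodes joined by mutual edges. Give each node of $V_{k-1}$ exactly $\delta$ followers in $V_k$, using each node of $V_k$ at most once. Let $\bar x,\bar z,\bar s$ be the extensions of $x,z,s$ that are constant on each clique. Then $c(\bar x)=Nc(x)$ and $c(\bar z)=Nc(z)$.

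The vector $g=(L+I)\bar x-\bar s$ sums to zero on each $V_k$ by \eqref{eq:nash}, and $\|g\|=O(\sqrt N)$. The true equilibrium is $\bar x-e$, where $(L+I)e=g$. Let $e^\circ$ be obtained from $e$ by subtracting its mean on each clique, and let $E=\sum_{i<j}m_{i,j}(e_i-e_j)^2$. Then $E\ge N\|e^\circ\|^2$, so \eqref{eq:coercive} gives
\[
(1-\delta/4)\|e\|^2+E\ \le\ g^Te=g^Te^\circ=O(\sqrt E).
\]
Hence $E$ and $\|e\|$ are $O(1)$. The one-way degrees are bounded, so $\sum b_{i,j}(e_i-e_j)^2=O(1)$ as well. Since $\sqrt{c(\cdot)}$ is the Euclidean norm of an affine function, $\sqrt{c(\bar x-e)}\ge\sqrt{Nc(x)}-O(1)$. Now let $N\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{Vector Opinions and Other Penalties}

We now turn to the two extensions studied in \cite{bgm,ban}. In the first, opinions lie in $\mathbb R^d$, the weights are positive semidefinite matrices, and
\[
c_i(z)=(z_i-s_i)^TM_i(z_i-s_i)+\sum_j(z_i-z_j)^TW_{i,j}(z_i-z_j).
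\]

\begin{proposition}
Suppose $W_{i,j}=m_{i,j}+b_{i,j}$, where all these matrices are positive semidefinite, $m_{i,j}=m_{j,i}$, and $\sum_ib_{i,j}\preceq\delta M_j$ for every $j$. If $\delta<4$, then every Nash equilibrium costs at most $F(\delta)$ times the optimum.
\end{proposition}

\begin{proof}
The identity \eqref{eq:scalar} and the inequality $2\nu aa'\le\lambda a^2+(\nu^2/\lambda)a'^2$ remain true when products of scalars are replaced by any positive semidefinite symmetric bilinear form. In the proofs of Lemmas \ref{lem:identity} and \ref{lem:upper}, apply them to each term with the form given by its own weight matrix.
\end{proof}

In the second extension the weights are scalars, the node weights are $1$, and each square in $c_i$ is replaced by $\|\cdot\|^\alpha$. Here $\alpha>1$, and $\|\cdot\|$ is a norm on $\mathbb R^d$ that is differentiable away from the origin. For undirected graphs the tight bound \cite{bgm,ban} can be written as
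\[
\zeta(\alpha)=\frac{(2-\omega)^\alpha}{(1-\omega)\,\tau(\alpha)},\qquad\text{where }\omega=2^{-1/(\alpha-1)} .
\]

\begin{theorem}\label{thm:power}
For the penalty $\|\cdot\|^\alpha$, the price of anarchy over graphs with $\delta(G)\le\delta$ is bounded if and only if $\delta<\tau(\alpha)$. In that case it is at most
\[
\zeta(\alpha)\left(\frac{1+\delta^{1/\alpha}}{1-(\delta/\tau(\alpha))^{1/\alpha}}\right)^{\alpha}.
\]
\end{theorem}

\begin{proof}
Write $\tau=\tau(\alpha)$, $\zeta=\zeta(\alpha)$ and $\beta=1-1/\alpha$, and suppose first that $\delta<\tau$. Let $\psi$ be the gradient of $\|\cdot\|^\alpha/\alpha$. It is odd, and it satisfies $\psi(a)^Ta=\|a\|^\alpha$ and $|\psi(a)^Ta'|\le\|a\|^{\alpha-1}\|a'\|$. An equilibrium $x$ satisfies
\[
\psi(x_i-s_i)+\sum_jw_{i,j}\psi(x_i-x_j)=0\qquad\text{for all } i.
\]
Put
\[
X_0=\sum_i\|x_i-s_i\|^\alpha,\qquad X_1=\sum_{i<j}m_{i,j}\|x_i-x_j\|^\alpha,\qquad X_2=\sum_{i,j}b_{i,j}\|x_i-x_j\|^\alpha,
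\]
and define $Z_0,Z_1,Z_2$ in the same way from $z$. With $X=X_0+X_2$ and $Z=Z_0+Z_2$, we have $c(x)=X+2X_1$ and $c(z)=Z+2Z_1$.

Take the inner product of the $i$th equilibrium equation with $u_i=x_i-z_i$ and sum over $i$. On a one-way edge, write $u_i=(x_i-x_j)-(z_i-z_j)+u_j$. Minkowski's inequality bounds $(\sum b_{i,j}\|u_j\|^\alpha)^{1/\alpha}$ by $\delta^{1/\alpha}(X_0^{1/\alpha}+Z_0^{1/\alpha})$, so H\"older's inequality gives
\[
X+X_1\le\sum_{k=0}^2X_k^\beta Z_k^{1/\alpha}+\delta^{1/\alpha}X_2^\beta\bigl(X_0^{1/\alpha}+Z_0^{1/\alpha}\bigr).
\]
By the weighted AM--GM inequality, $X_2^\beta X_0^{1/\alpha}\le\tau^{-1/\alpha}X$. Also, both $X_0^\beta Z_0^{1/\alpha}+X_2^\beta Z_2^{1/\alpha}$ and $X_2^\beta Z_0^{1/\alpha}$ are at most $X^\beta Z^{1/\alpha}$. Setting $\eta=1-(\delta/\tau)^{1/\alpha}$ and $C=((1+\delta^{1/\alpha})/\eta)^\alpha$, we obtain
\begin{equation}\label{eq:holder}
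\eta X+X_1\le(\eta X)^\beta(\eta CZ)^{1/\alpha}+X_1^\beta Z_1^{1/\alpha}.
\end{equation}

The remaining step is essentially the undirected calculation of \cite{bgm}. Let $q=1/(1-\omega)$, so that $\zeta=(q+1)^\alpha/(\tau q^{\alpha-1})$. Maximizing over $A$ shows that
\[
(q+1)A^\beta B^{1/\alpha}\le qA+\zeta B\qquad\text{for all }A,B\ge0 .
\]
Multiply \eqref{eq:holder} by $q+1$, and apply this inequality to the pairs $(\eta X,\eta CZ)$ and $(\omega X_1,2Z_1)$. Since $\omega^\beta2^{1/\alpha}=1$ and $q\omega=q-1$, the result is $\eta X+2X_1\le\zeta(\eta CZ+2Z_1)$. As $\eta\le1\le\eta C$, we conclude that $c(x)\le\zeta C\,c(z)$.

Now let $\delta\ge\tau$. We place all opinions on the line spanned by a unit vector and treat them as scalars. Take nodes $0,\dots,K$ with weights $M_k=\alpha^{\alpha k}$ and edges $(k,k-1)$ of weight $\tau M_{k-1}$. Let $s_0=1$ and $s_k=0$ for $k\ge1$. Then $x_k=\alpha^{-k}$ satisfies the first-order conditions, so it is an equilibrium by convexity. Its cost is at least $K$, whereas $c(0)=1$. The proof of Lemma~\ref{lem:copies} removes the node weights here too, because the internal opinions that make $x$ an equilibrium still depend continuously on the node weights.
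\end{proof}

The bound in Theorem~\ref{thm:power} is tight at $\delta=0$, and its threshold is exact. We do not know the exact worst case for $\alpha\ne2$ and $0<\delta<\tau(\alpha)$.

\section{At and Beyond the Threshold}\label{sec:beyond}

We return to scalar opinions, quadratic costs and unit node weights. Let $R=(L+I)^{-1}$ be the matrix that sends internal opinions to equilibrium opinions, and let $\|R\|$ be its spectral norm. Examining the equilibrium equation at a largest and a smallest entry of $x$ shows that $\min_j s_j\le x_i\le\max_j s_j$. Hence $R$ is nonnegative with row sums $1$, and $\|R\|\ge1$.

The function $\tau$ is increasing, since $(\ln\tau)'(\alpha)=\ln\frac{\alpha}{\alpha-1}$, and it maps $[2,\infty)$ onto $[4,\infty)$. We begin with two examples in which $\|R\|$ is large.

\begin{example}\label{ex:four}
Take the complete $4$-ary tree of depth $K$ with edges directed toward the root, so that $\delta(G)=4$. In \cite{bko} only the root has a nonzero internal opinion. We instead give the nodes at depth $k$ the internal opinion $2^{-k}$. Their equilibrium opinion is then $2^{-k}(1+k/2)$, so
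\[
\|R\|^2\ \ge\ \frac{1}{K+1}\sum_{k=0}^K(1+k/2)^2\ \ge\ \frac{K^2}{12}.
\]
\end{example}

\begin{example}\label{ex:layers}
Let $\delta=\tau(\alpha)$ with $\alpha>2$, and put $g=(\frac{\alpha}{\alpha-1})^\alpha>e$. Take layers $0,\dots,K$ of sizes $n_0=1$ and $n_k=\lfloor gn_{k-1}\rfloor$. By induction $n_k\ge(1-\frac1{g-1})g^k+\frac1{g-1}\ge0.4\,g^k$, and there are at most $2g^K$ nodes in all. Each node of layer $k$ listens to each node of layer $k-1$ with weight $(\alpha-1)/n_{k-1}$. Then $\delta(G)\le(\alpha-1)g=\delta$. If the root has internal opinion $1$ and all other nodes have $0$, then layer $k$ has equilibrium opinion $(\frac{\alpha-1}{\alpha})^k=g^{-k/\alpha}$. Hence $\|R\|^2\ge0.4\,(g^K)^{1-2/\alpha}$.
\end{example}

The main result of this section is that these examples are the worst possible, up to constant factors.

\begin{theorem}\label{thm:growth}
Fix $\delta\ge4$. The supremum of $\poa(G)$ over $n$-node graphs with $\delta(G)\le\delta$ is $\Theta(\log^2n)$ if $\delta=4$, and $\Theta(n^{1-2/\alpha})$ if $\delta=\tau(\alpha)$ with $\alpha>2$. The implied constants depend only on $\delta$.
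\end{theorem}

\subsection{The Price of Anarchy as a Matrix Norm}

We first show that, for fixed $\delta$, the norm of $R$ controls the price of anarchy of every graph.

\begin{proposition}\label{prop:norm}
If $\delta(G)\le\delta$, then $(\|R\|-1)^2\le\poa(G)\le2+4\delta(2+\delta)\|R\|^2$.
\end{proposition}

\begin{proof}
For the lower bound, choose a unit vector $s$ with $\|Rs\|=\|R\|$. Then $c(0)=1$, while $c(x)\ge\|x-s\|^2\ge(\|R\|-1)^2$.

For the upper bound, use Lemma~\ref{lem:identity} with $\nu=\lambda=1$, so that $\kappa=\rho=2$. Since $u_i^2-2u_iu_j-u_j^2\ge-2u_j^2$, we have $D(u)\ge-2\delta\|u\|^2$. Therefore
\begin{equation}\label{eq:garding}
c(x)\le2c(z)+4\delta\|u\|^2 .
\end{equation}
To bound $u=x-z$, let $\phi=R^Tu$ and
\[
Q=\sum_i(1+\dout_i)\phi_i^2+\sum_{i<j}m_{i,j}(\phi_i-\phi_j)^2 .
\]
As $(L+I)u=s-(L+I)z$, the Cauchy--Schwarz inequality gives
\[
\|u\|^2=\sum_i\phi_i(s_i-z_i)-\sum_{i<j}m_{i,j}(\phi_i-\phi_j)(z_i-z_j)-\sum_{i,j}b_{i,j}\phi_i(z_i-z_j)\le\sqrt{Q\,c(z)} .
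\]
By \eqref{eq:form} and the inequality $2\phi_i(\phi_i-\phi_j)\ge\phi_i^2-\phi_j^2$,
\[
Q\le2\phi^T(L+I)\phi+\delta\|\phi\|^2=2u^T\phi+\delta\|\phi\|^2\le(2+\delta)\|R\|^2\|u\|^2 .
\]
Hence $\|u\|^2\le(2+\delta)\|R\|^2c(z)$, and we substitute this into \eqref{eq:garding}.
\end{proof}

\subsection{Bounding the Norm}

We bound $\|R\|$ by passing through the $\ell_\alpha$ norm. The argument borrows two classical devices from analysis: testing an equation against a truncation of its solution \cite{stampacchia}, and reducing a norm estimate to the case of indicator vectors \cite{sw}.

\begin{lemma}\label{lem:trunc}
Let $\delta(G)\le\delta$, $\alpha\ge2$ and $t\ge0$. Let $x=Rs$ with $s\ge0$, and put $h_i=\max(x_i-t,0)$. Then
\[
\Bigl(1-\frac{\delta}{\tau(\alpha)}\Bigr)\sum_ih_i^\alpha+t\sum_ih_i^{\alpha-1}\le\sum_is_ih_i^{\alpha-1}.
\]
\end{lemma}

\begin{proof}
Multiply the $i$th equation of $(L+I)x=s$ by $h_i^{\alpha-1}$ and sum over $i$. The identity matrix contributes $\sum_i(h_i^\alpha+th_i^{\alpha-1})$. A mutual edge contributes $m_{i,j}(h_i^{\alpha-1}-h_j^{\alpha-1})(x_i-x_j)\ge0$. On a one-way edge,
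\[
h_i^{\alpha-1}(x_i-x_j)\ \ge\ h_i^{\alpha-1}(h_i-h_j)\ \ge\ -h_j^\alpha/\tau(\alpha),
\]
because the middle expression is smallest at $h_i=(1-1/\alpha)h_j$. The one-way edges therefore contribute at least $-(\delta/\tau(\alpha))\sum_jh_j^\alpha$ in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The lower bounds follow from Proposition~\ref{prop:norm} and Examples \ref{ex:four} and \ref{ex:layers}, with $K$ as large as $n$ permits and isolated nodes added as needed. For the upper bounds it suffices to bound $\|Rs\|_2$ when $\|s\|_2=1$. Since $R$ is nonnegative, we may assume that $s\ge0$.

Suppose that $\delta=4$ and $n\ge3$, and take $\alpha=2+1/\ln n$. On $[2,3]$ we have $(\ln\tau)'\ge\ln\frac32$, so
\[
1-4/\tau(\alpha)\ \ge\ 1-(2/3)^{\alpha-2}\ \ge\ (\alpha-2)/3 .
\]
Lemma~\ref{lem:trunc} with $t=0$, together with H\"older's inequality, gives $\|Rs\|_\alpha\le3\ln n\cdot\|s\|_\alpha\le3\ln n$. Hence $\|Rs\|_2\le n^{1/2-1/\alpha}\|Rs\|_\alpha\le3e^{1/4}\ln n$.

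Now suppose that $\delta=\tau(\alpha)$ with $\alpha>2$, and put $\theta=1-2/\alpha$. First let $x=R\mathbf 1_U$ for a set $U$ of nodes. Here $h_i\le x_i\le1$, so Lemma~\ref{lem:trunc} gives $t\sum_ih_i^{\alpha-1}\le|U|$. Thus for every $t>0$, at most $|U|/t^\alpha$ entries of $x$ are $2t$ or larger. The $k$th largest entry is therefore at most $2(|U|/k)^{1/\alpha}$, and
\[
\|R\mathbf 1_U\|_2^2\ \le\ 4|U|^{2/\alpha}\sum_{k=1}^nk^{-2/\alpha}\ \le\ 4|U|^{2/\alpha}n^\theta/\theta .
\]
A nonnegative unit vector can be written as $s=\int_0^1\mathbf 1_{U(a)}\,da$, where $U(a)=\{i:s_i>a\}$ has at most $a^{-2}$ elements. Consequently
\[
\|Rs\|_2\ \le\ 2\sqrt{n^\theta/\theta}\int_0^1a^{-2/\alpha}\,da=2\,\theta^{-3/2}n^{\theta/2}.
\]
In both cases Proposition~\ref{prop:norm} completes the proof.
\end{proof}

\section{Eulerian Graphs}\label{sec:euler}

A weighted graph is \emph{Eulerian} if the total incoming and outgoing weights agree at every node, or equivalently if $\din_i=\dout_i$ for all $i$. This property rules out the layered graphs of Section~\ref{sec:beyond}, and the threshold disappears.

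\begin{theorem}\label{thm:euler}
For every $\delta\ge0$, the supremum of $\poa(G)$ over Eulerian graphs with unit node weights and $\delta(G)\le\delta$ equals
\[
1+\delta+\frac1{8(1+2\delta)} .
\]
\end{theorem}

\begin{proof}
Take $\nu=1/(2+4\delta)$ and $\lambda=2\delta/(1+2\delta)$. Then $\kappa=4\nu$ and $\lambda(1+\delta)=\delta(1+2\nu)$, and $\rho=(3+4\delta)^2/(8+16\delta)$ is the stated value. Using $2u_iu_j\le u_i^2+u_j^2$ and $\din_i=\dout_i\le\delta$, we get
\[
\sum_{i,j}b_{i,j}(u_j^2+2\nu u_iu_j)\le(1+2\nu)\sum_i\dout_i\,u_i^2\le\lambda\sum_i(1+\dout_i)u_i^2 .
\]
So $D$ is positive semidefinite, and Lemma~\ref{lem:identity} gives the upper bound.

For the lower bound, we close the path of Lemma~\ref{lem:lower} into a cycle. Define $\gamma$ by \eqref{eq:gamma} with $r=1$. It is positive, because $\kappa(1+\delta)-\mu=\nu>0$. For $K\ge2$, take nodes $1,\dots,2K$ of weight $1$ and edges $(k,k-1)$ of weight $\delta$, with indices modulo $2K$. Attach an anchor of large weight $\Lambda$ to each node by a mutual edge of weight $\gamma$. The resulting graph is Eulerian.

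Let $u_k=1$ for $1\le k\le K$, let $u_k=-1$ for $K<k\le2K$, and let $u$ vanish on the anchors. Define $x$ by \eqref{eq:anchor} and $(\rho-1)(x_k-x_{k-1})=-\mu u_k$. This is consistent around the cycle because $\sum_ku_k=0$. Choose $s$ so that $x$ is the equilibrium, and let $z=x-u$. Equations \eqref{eq:nash} and \eqref{eq:gamma} give $(\rho-1)(x_k-s_k)=(\rho-\mu)u_k$ for every $k$.

The only nonzero terms of $S$ now come from the two edges on which $u$ changes sign, and from the internal opinions of the anchors. The former do not depend on $K$, and the latter total at most $1$ for large $\Lambda$. Moreover $D(u)=8\delta\nu$ and $4\nu-\kappa=0$. So $|\rho\,c(z)-c(x)|=O(1)$, while $c(x)+c(z)\ge K$. Hence $c(x)/c(z)\to\rho$, and Lemma~\ref{lem:copies} finishes the proof.
\end{proof}

Without the anchors, the same pattern shows that the earlier bounds for directed graphs are tight in terms of their own parameters.

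\begin{proposition}
For every integer $\Delta\ge1$, there are unweighted graphs with all in-degrees and out-degrees equal to $\Delta$ whose price of anarchy approaches $\Delta+1$. For every $\epsilon>0$, there are graphs satisfying \eqref{eq:ccl} whose price of anarchy approaches $1+1/\epsilon$.
\end{proposition}

\begin{proof}
Take the directed cycle on $2K$ nodes with edge weight $\delta>0$, and let $u$ be as above. Define $x$ by $x_k-x_{k-1}=-u_k/\delta$, and let $s=x-u$. Then $x$ is the equilibrium, and
\[
c(x)=\frac{2K(1+\delta)}{\delta},\qquad c(s)=\frac{2K-2+2(1+2\delta)^2}{\delta}.
\]
The ratio tends to $1+\delta$ as $K\to\infty$. For $\delta=1/\epsilon$, the cycle satisfies \eqref{eq:ccl}. For $\delta=\Delta$, replace each node by $\Delta$ copies, and join each copy of $k$ to each copy of $k-1$ by an edge of weight $1$. This preserves the equilibrium and multiplies both costs by $\Delta$.
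\end{proof}

For example, $\Delta=2$ and $K=49$ give an unweighted Eulerian graph on $196$ nodes whose price of anarchy is at least $294/146>2$.

Example~\ref{ex:layers} uses fractional edge weights. We leave open the exact growth exponent for unweighted graphs with $\delta(G)\le\delta$ when $\delta>4$.

\end{document}
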